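\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\C{\mathbb C}\def\Q{\mathbb Q}\def\Z{\mathbb Z}\def\bP{\mathbb P}
\def\Pic{\operatorname{Pic}}\def\Sp{\operatorname{Sp}}\def\SL{\operatorname{SL}}
\def\Hom{\operatorname{Hom}}\def\Lie{\operatorname{Lie}}
\def\codim{\operatorname{codim}}\def\AJ{\operatorname{AJ}}
\def\bg{\mathbf g}\def\bu{\mathbf u}
\def\fg{\mathfrak g}\def\fh{\mathfrak h}

\title{Non-vanishing of exterior products of zero-cycles\\ on very general curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

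\begin{description}
\item[\S0] Introduction
\item[\S1] Ax--Schanuel inequality for flat bundles
\item[\S2] Monodromy of relative cohomology
\item[\S3] Estimate of codimension and elliptic quotients
\item[\S4] Reduction to generic points on elliptic curves
\item[\S5] Case of curves
\item[\S6] Implication on zero-cycles with small support
\item[] References
\end{description}

\setcounter{section}{-1}
\section{Introduction}

Since Mumford's paper [Mu] it has been known that the Chow group of zero-cycles on a product of complex curves of positive genus is far larger than the Albanese variety. It is much harder to decide whether a given cycle in the Albanese kernel is zero. The Hodge theoretic method is to spread the cycle out over its field of definition and to study the resulting family. This works well for cycles that depend on enough independent parameters.

In this paper we make the varieties very general and allow the cycles to be arbitrary. Let $C_1,\dots,C_r$ be smooth projective complex curves of genera $g_i\geq1$, with $r\geq 2$. We consider the exterior product
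\begin{description}
\item[(0-1)] $\Pic^0(C_1)_\Q\otimes\dots\otimes\Pic^0(C_r)_\Q\longrightarrow CH_0(C_1\times\dots\times C_r)_\Q .$
\end{description}
For $r=2$ its image is the Albanese kernel. The first question about the relations among these generators is whether one of them can be zero.

\begin{problem}\label{prob}
For which genera is it true, on very general $C_1,\dots,C_r$, that $z_1\times\dots\times z_r$ has infinite order whenever every $z_i\in\Pic^0(C_i)$ has infinite order?
\end{problem}

We make some remarks on what is known.
\begin{description}
\item[$(i)$] Some generality of the curves is needed. The Bloch--Beilinson conjectures predict that the product is torsion whenever the curves and cycles are defined over $\overline\Q$.
\item[$(ii)$] Rosenschon and Saito [RS], refining an argument of Nori, and later Kerr [K] gave criteria for an exterior product to be non-zero. Roughly speaking, they ask that each new factor bring in new transcendental parameters. In Problem \ref{prob} every $z_i$ may depend algebraically, in an unknown way, on the moduli of all the curves.
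\item[$(iii)$] On a product of two elliptic curves, rational curves on the Kummer surface give vanishing products (cf.\ [GL]).
\item[$(iv)$] The closest result for arbitrary cycles is due to Voisin [V3]. On a very general abelian variety of dimension $\geq4$, and on a very general Jacobian of genus $4$, a divisor whose square vanishes in the Chow ring is torsion.
\end{description}
To our knowledge Problem \ref{prob} has been open even for two curves. We solve it completely.

\begin{theorem}\label{th0-1}
For very general curves $C_1,\dots,C_r$ of genera $g_i\geq1$, the following are equivalent.
\begin{description}
\item[(a)] If each $z_i\in\Pic^0(C_i)$ has infinite order, so does $z_1\times\dots\times z_r$.
\item[(b)] $g_i+g_j\geq4$ for all $i\neq j$.
\end{description}
\end{theorem}

The positive half follows from a result about divisors in arbitrary families. Let $k\subset\C$ be a countable algebraically closed field. For $1\leq i\leq r$, where now $r\geq1$, suppose given
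\begin{description}
\item[(0-2)] a smooth projective family $\mathcal X_i\to S_i$ with connected fibers over a smooth irreducible $k$-variety, whose monodromy on $H^1$ is Zariski dense in $\Sp_{2g_i}$.
\end{description}
Here $g_i\geq1$ is the irregularity of the fibers. Let $\mu_i$ be the classifying map of their polarized Picard varieties, and put
\[ m_i=\dim\mu_i(S_i),\qquad \ell_i=m_i-g_i .\]
Let $X_1,\dots,X_r$ be the fibers over a $k$-generic point of $\prod S_i(\C)$, that is, a point lying on no proper closed subvariety defined over $k$.

\begin{theorem}\label{th0-2}
Let $U_i\subset\Pic^0(X_i)_\Q$ be arbitrary subspaces.
\begin{description}
\item[(1)] If $\dim U_i\leq\ell_i$ for all $i$, the exterior product
\[U_1\otimes\dots\otimes U_r\longrightarrow CH^r(X_1\times\dots\times X_r)_\Q\]
is injective.
\item[(2)] Assume $\dim U_i<\ell_i$ for all $i$. Let $X_0$ be any connected smooth projective complex variety defined over $k$, and let $w\in\Pic^0(X_0)(\C)$ have infinite order. Then
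\[U_1\otimes\dots\otimes U_r\longrightarrow CH^{r+1}(X_0\times X_1\times\dots\times X_r)_\Q,\qquad t\mapsto w\times t\]
is injective.
\end{description}
\end{theorem}

For the universal families of curves of genus $g\geq2$, of hyperelliptic curves of genus $g\geq2$, of plane curves of degree $d\geq4$, and of polarized abelian $g$-folds, the number $\ell$ is respectively
\[2g-3,\qquad g-1,\qquad 3d-9,\qquad g(g-1)/2 .\]
Some bound on $\dim U_i$ is necessary (Remark \ref{rem6}), but we do not determine the best one.

Specialization to non-simple abelian varieties, followed by projection to a factor, goes back to Pirola [P]. It was developed for zero-cycles by Voisin [V2] and Martin [Ma]. We specialize to loci on which each $\Pic^0(X_i)$ maps onto a fixed elliptic curve. The point is to show that the given divisors then become independent generic points of these elliptic curves, however they depended on the moduli. This comes from a codimension estimate of Noether--Lefschetz type for the cohomology of the Picard varieties relative to the given points (Theorem \ref{th3-1}). The estimate uses the Ax--Schanuel theorem of [BCFN], in the spirit of the work on Betti maps in [ACZ] and [G] and on likely intersections in [ES].

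The paper is arranged as follows. In \S1 we recall the inequality we need from [BCFN], and in \S2 we compute the monodromy groups to which it is applied. The codimension estimate and the elliptic quotients are obtained in \S3. Theorem \ref{th0-2} is proven in \S4 and Theorem \ref{th0-1} in \S5. In \S6 we find all relations among zero-cycles with small support.

\section{Ax--Schanuel inequality for flat bundles}

Let $W$ be a smooth connected complex variety carrying a complex local system, with fiber $L$ at a base point. Let $G\subset\operatorname{GL}(L)$ be the Zariski closure of the monodromy. By [D], the local system comes from an algebraic vector bundle with regular connection. The $G$-translates of the flat frames obtained by continuing $\mathrm{id}_L$ form an algebraic principal $G$-bundle $\mathcal F\to W$.

The connection form $\Omega$ is an algebraic $1$-form on $\mathcal F$ with values in $\fg=\Lie G$. In a flat local trivialization it is $g^{-1}dg$, so that $d\Omega+\frac12[\Omega,\Omega]=0$.

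The following is a special case of [BCFN, Theorem A]. We include its short proof, which follows theirs.

\begin{theorem}\label{th1-1}
Assume that $G$ is connected and $[\fg,\fg]=\fg$. Let $Z\subset W$ be a connected, locally closed complex submanifold which is Zariski dense. Let $\widetilde Z\subset\mathcal F$ be the image of a flat section over $Z$. Then the Zariski closure $R$ of $\widetilde Z$ satisfies
\[\dim R\geq\dim Z+\dim G.\]
\end{theorem}

\begin{proof}
The variety $R$ is irreducible. Let $R^\circ$ be a dense Zariski open subset which is smooth over $W$ and on which $\Omega:T_xR\to\fg$ has constant rank $\rho$. After shrinking $Z$ we have $\widetilde Z\subset R^\circ$; this changes no Zariski closure. Since $\Omega$ vanishes on $\widetilde Z$, we have $\rho\leq\dim R-\dim Z$. So it is enough to show $\rho=\dim G$.

Put $\fh_x=\Omega(T_xR)$. For local vector fields $\xi,\eta$ on $R^\circ$ with $\Omega(\xi)=0$, the structure equation gives $\xi(\Omega(\eta))=\Omega([\xi,\eta])$. Hence the algebraic map $x\mapsto\fh_x$ to a Grassmannian has zero derivative along $\ker\Omega$. It is therefore constant on $\widetilde Z$, and so on $R^\circ$. Call its value $\fh$. On $R^\circ$ both $\Omega$ and $d\Omega$ take values in $\fh$, so $\fh$ is a Lie subalgebra.

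Let $H\subset G$ be the smallest algebraic subgroup with $\fh\subset\Lie H$. It is the stabilizer of a line $l$ in some representation of $G$ ([B, 5.1]). Let $q$ be the map from $\mathcal F$ to the associated flat projective bundle, given in flat trivializations by $(x,g)\mapsto(x,gl)$. As $g^{-1}dg\in\fh$ on $R^\circ$, the line $gl$ is locally constant there. Thus $q(R^\circ)$ has dimension $\dim W$, and over a dense Zariski open $W'\subset W$ it is a finite \'etale cover with flat sheets.

The map $\pi_1(W')\to\pi_1(W)$ is onto. So the monodromy, and hence $G$, preserves a non-empty finite subset of $G/H$. Since $G$ is connected, $H=G$. Finally $[\Lie H,\Lie H]=[\fh,\fh]$ by [B, 7.9], whence $\fg=[\fg,\fg]\subset\fh$.
\end{proof}

\section{Monodromy of relative cohomology}

In this section and the next we work over $\C$. Besides (0-2), we fix
\begin{description}
\item[(2-1)] a smooth irreducible variety $B$ with a dominant morphism $B\to\prod S_i$, and for each $i$ sections $\sigma_{i1},\dots,\sigma_{iu_i}$ of the abelian scheme $P_i=\Pic^0(\mathcal X_{i}\times_{S_i}B/B)$ which are linearly independent over $\Z$.
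\end{description}
Shrinking $B$, we assume that $0,\sigma_{i1},\dots,\sigma_{iu_i}$ are disjoint. Let $\Sigma_i$ be their union. The groups $H_{i,b}=H^1(P_{i,b},\Sigma_{i,b};\C)$ form a local system $H_i$ defined over $\Q$, with an exact sequence
\begin{description}
\item[(2-2)] $0\to\C^{u_i}\to H_{i,b}\to H^1(P_{i,b},\C)\to0.$
\end{description}
Its algebraic bundle is relative de Rham cohomology with the regular Gauss--Manin connection. The spaces $F_{i,b}=H^0(P_{i,b},\Omega^1)\subset H_{i,b}$ form an algebraic subbundle of rank $g_i$ and corank $g_i+u_i$. They meet $\C^{u_i}$ only in $0$.

Let $G_i$ be the group of automorphisms of $H_{i,b}$ which are the identity on $\C^{u_i}$ and symplectic on the quotient:
\[G_i=\Sp_{2g_i}\ltimes\Hom(H^1(P_{i,b},\C),\C^{u_i}).\]
It is connected, its Lie algebra is perfect, and it acts transitively on $H_{i,b}\setminus\C^{u_i}$.

\begin{definition}\label{def2}
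A point $b\in B$ is \emph{good} if the following hold.
\begin{description}
\item[$(i)$] For each $i$ the points $\sigma_{ij}(b)$ are linearly independent over $\Z$.
\item[$(ii)$] The Mumford--Tate group of $\bigoplus H^1(P_{i,b},\Q)$ contains $\prod\Sp_{2g_i}$.
\item[$(iii)$] For every $I\subset\{1,\dots,r\}$, the fiber of $(\mu_i)_{i\in I}$ through $b$ has codimension $\sum_{i\in I}m_i$ in $B$ at $b$.
\end{description}
\end{definition}

We use the theorem of Deligne and Andr\'e ([A, Theorem 1]): for a polarized integral variation of Hodge structure on a smooth variety, the connected algebraic monodromy group is a normal subgroup of the derived group of the generic Mumford--Tate group. Since $B\to\prod S_i$ is dominant, $(ii)$ holds at a very general point. Thus all points outside a countable union of proper analytic subsets of $B$ are good.

\begin{lemma}\label{lem2-1}
Let $W\subset B$ be an irreducible closed subvariety containing a good point $b$. Let $I$ be the set of $i$ for which $\mu_i$ is not constant on $W$. Then the monodromy of $\bigoplus_{i\in I}H_i$ on the smooth locus of $W$ is Zariski dense in $\prod_{i\in I}G_i$.
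\end{lemma}

\begin{proof}
We may compute the monodromy on a resolution $\widetilde W$ of $W$. By Definition \ref{def2}$(ii)$, the generic Mumford--Tate group of $\bigoplus H^1(P_i)$ on $\widetilde W$ has derived group $\prod\Sp_{2g_i}$. The connected monodromy group is therefore the product of some of these factors. If the $i$-th factor is missing, the period map of $P_i$ lifts on a finite \'etale cover to a bounded domain, and is constant. Hence the Zariski closure $G$ of the monodromy in $\prod_{i\in I}G_i$ maps onto $\overline G=\prod_{i\in I}\Sp_{2g_i}$.

Let $N$ be the kernel of $G\to\overline G$. It is a $\overline G$-submodule, defined over $\Q$, of $\bigoplus_{i\in I}H_1(P_{i,b})\otimes\C^{u_i}$. The modules $H_1(P_{i,b})$ are absolutely irreducible and pairwise non-isomorphic. So $N=\bigoplus H_1(P_{i,b})\otimes N_i$ with subspaces $N_i\subset\C^{u_i}$ defined over $\Q$.

Suppose that some $N_i$ is annihilated by a non-zero integral vector $(c_j)$, and put $\sigma=\sum c_j\sigma_{ij}$. In $H_1(P_i,\Sigma_i;\Q)$ consider the local subsystem of classes whose boundary is a multiple of $\sum c_j([\sigma_{ij}]-[0])$. It is an extension of $\Q$ by $H_1(P_i,\Q)$ on which $N$ acts trivially. It splits because $\overline G$ is reductive. Integration over an invariant integral class then gives a global holomorphic section $v$ of $\Lie P_i$ on $\widetilde W$ with $\exp v=e\sigma$, for some integer $e>0$.

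For each $n\geq1$, the section $\exp(v/n)$ is a component of the finite \'etale cover $[n]^{-1}(e\sigma)$, so it is algebraic. Thus $e\sigma$ is divisible by every $n$ in $P_i(\C(W))$. The monodromy on $H^1(P_i)$ has no invariants, so $P_i$ has no constant part over $\C(W)$. By the Lang--N\'eron theorem [LN], $P_i(\C(W))$ is finitely generated. Hence $e\sigma=0$ on $W$, contrary to Definition \ref{def2}$(i)$.
\end{proof}

\section{Estimate of codimension and elliptic quotients}

Keep the notation of \S2 and put $\bg=\sum g_i$, $\bu=\sum u_i$. Fix an open ball $\Delta\subset B$, and identify the fibers of each $H_i$ over $\Delta$ by flat translation.

\begin{theorem}\label{th3-1}
Assume $u_i\leq\ell_i$ for all $i$. Let $Z\subset\Delta$ be a connected, locally closed complex submanifold containing a good point. Suppose that for each $i$ there is a flat class $\gamma_i\neq0$ in $H_i$ which lies in $F_{i,b}$ for all $b\in Z$. Then
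\[\codim_BZ\geq\bg+\bu .\]
If equality holds and $u_i<\ell_i$ for all $i$, then $Z$ is Zariski dense in $B$.
\end{theorem}

\begin{proof}
Let $W$ be the Zariski closure of $Z$, and let $I$ be as in Lemma \ref{lem2-1}. Definition \ref{def2}$(iii)$ gives
\begin{description}
\item[(3-1)] $\codim_BW\geq\sum_{i\notin I}(g_i+\ell_i).$
\end{description}
Apply \S1 to $\bigoplus_{i\in I}H_i$ on the smooth locus of $W$, and to a small open piece of $Z$ inside that locus. By Lemma \ref{lem2-1} the group is $G=\prod_{i\in I}G_i$. Let $Q\subset\mathcal F$ be the closed algebraic subset of frames that send $\gamma_i$ into $F_i$ for all $i\in I$. It contains the flat lift of our piece of $Z$.

The $G$-orbit of $(\gamma_i)_{i\in I}$ is the open set $\prod_{i\in I}(H_{i,b}\setminus\C^{u_i})$, and the orbit map is smooth. So $Q$ has codimension $\sum_{i\in I}(g_i+u_i)$ in every fiber of $\mathcal F$. Theorem \ref{th1-1} gives $\dim Z+\dim G\leq\dim Q$, that is,
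\begin{description}
\item[(3-2)] $\dim W-\dim Z\geq\sum_{i\in I}(g_i+u_i).$
\end{description}
The sum of (3-1) and (3-2) gives the estimate. If all $u_i<\ell_i$, equality forces $I=\{1,\dots,r\}$, and then (3-2) forces $W=B$.
\end{proof}

\begin{proposition}\label{prop3}
Assume $u_i\leq\ell_i$ for all $i$. Let $E_1,\dots,E_r$ be any elliptic curves and put $T=\prod E_i^{u_i}$.
\begin{description}
\item[(1)] There are a non-empty locally closed complex submanifold $\Lambda\subset B$ and homomorphisms $\varphi_{i,b}:P_{i,b}\to E_i$ for $b\in\Lambda$, such that
\[p:\Lambda\to T,\qquad b\mapsto\big(\varphi_{i,b}(\sigma_{ij}(b))\big)_{i,j}\]
is a holomorphic submersion.
\item[(2)] Assume $u_i<\ell_i$ for all $i$, and let $f$ be a non-constant morphism from $B$ to a smooth variety. Then $\Lambda$ can be chosen so that $df$ is non-zero on $\ker dp$ at every point.
\end{description}
\end{proposition}

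\begin{proof}
Let $M$ be the manifold of all $(b,\gamma_1,\dots,\gamma_r)$ with $b\in\Delta$ and $0\neq\gamma_i\in F_{i,b}$. It has dimension $\dim B+\bg$. Flat translation gives a holomorphic map
\[\Phi:M\to\prod H_i\]
to a vector space of dimension $2\bg+\bu$. Let $\rho$ be its maximal rank. Since $M\to\Delta$ is open, there is a point $x\in M$ of rank $\rho$ lying over a good point. Near $x$, the fiber of $\Phi$ projects isomorphically onto a submanifold $Z\subset\Delta$ of codimension $\rho-\bg$. By Theorem \ref{th3-1} we get $\rho=2\bg+\bu$, so $\Phi$ is a submersion at $x$.

In case (2), the same theorem shows that $Z$ is Zariski dense, so $f$ is not constant on $Z$. After moving $x$ in its fiber, we may assume that $df$ is non-zero on $\ker d\Phi$ at $x$. Let $M'$ be a neighborhood of $x$ on which these properties of $d\Phi$ and $df$ persist.

Let $\Phi_0:M'\to\prod H^1(P_{i,b},\C)$ be the composite of $\Phi$ with the projections (2-2). It is a submersion, so its image is open. Write $E_i=\C/(\Z+\tau_i\Z)$. Since $\Q+\tau_i\Q$ is dense in $\C$, the image contains a point $\omega=(\omega_i)$ such that $n\omega_i$ has periods in $\Z+\tau_i\Z$ for all $i$, for some integer $n>0$. Put $\Lambda=\Phi_0^{-1}(\omega)$; it embeds in $\Delta$.

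For $b\in\Lambda$, the class $n\omega_i$ is a holomorphic $1$-form on $P_{i,b}$, and its integral defines a homomorphism $\varphi_{i,b}:P_{i,b}\to E_i$. The restriction of $\Phi$ to $\Lambda$ is a submersion to the affine space of lifts of $\omega$, with coordinates $\int_0^{\sigma_{ij}(b)}\omega_i$. The map $p$ is obtained by multiplying these coordinates by $n$ and reducing modulo the lattices. So $p$ is a submersion and $\ker dp=\ker d\Phi$.
\end{proof}

\section{Reduction to generic points on elliptic curves}

In this section we prove Theorem \ref{th0-2}. Fix a smooth projective curve $C_0$ of positive genus, with Jacobian $J$. Choose elliptic curves $E_1,\dots,E_r$ so general that the Mumford--Tate group of $H^1(C_0)\oplus\bigoplus H^1(E_i)$ contains $1\times\SL_2^r$. This is possible by the theorem of Deligne and Andr\'e, applied with $C_0$ held fixed. Cohomology now has rational coefficients. Put
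\[Y=\prod E_i,\qquad T=\prod E_i^{u_i},\qquad V=\bigotimes H^1(E_i)\subset H^r(Y).\]
As $V$ is absolutely irreducible under $\SL_2^r$, it is a simple Hodge structure, and every Hodge substructure of $H^1(C_0)\otimes V$ has the form $H'\otimes V$ with $H'$ a Hodge substructure. In particular,
\begin{description}
\item[(4-1)] every non-zero Hodge substructure of $H^1(C_0)\otimes V$ has a non-zero component of type $(r+1,0)$.
\end{description}
For a tensor $t=(t_{j_1\dots j_r})\in\bigotimes\Q^{u_i}$ and a point $a=(a_{ij})\in T$, put
\[t(a)=\sum t_{j_1\dots j_r}\,([a_{1j_1}]-[0])\times\dots\times([a_{rj_r}]-[0])\in CH_0(Y)_\Q .\]
The next lemma is the case of independent parameters. It is of the kind proven in [RS] and [K], and we give a direct proof.

\begin{lemma}\label{lem4-1}
Let $t\neq0$, and let $v\in J$ have infinite order. Then $v\times t(a)\neq0$ in $CH_0(C_0\times Y)_\Q$ for very general $a\in T$.
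\end{lemma}

\begin{proof}
For a curve $C$ with base point $o$, let $\pi_C=\Delta_C-o\times C-C\times o$ be the usual idempotent correspondence cutting out $H^1(C)$. Let $\delta_{ij}\in CH^1(T\times Y)$ be the pullback of $\pi_{E_i}$ by $(a,y)\mapsto(a_{ij},y_i)$, and put
\[\Xi=\sum t_{j_1\dots j_r}\,\delta_{1j_1}\cdots\delta_{rj_r}\in CH^r(T\times Y)_\Q .\]
Its fiber over $a$ is $t(a)$. Its class $[\Xi]$ lies in $H^r(T)\otimes V$. This class is non-zero, since different terms lie in different K\"unneth summands.

Suppose that $v\times t(a)=0$ for a point $a$ which is generic over a countable field of definition of all the data. By spreading out ([BS]),
\[v\times\Xi=\iota_*\Gamma,\qquad\Gamma\in CH^r(C_0\times D\times Y)_\Q ,\]
where $\iota:D\to T$ is a resolution of a divisor of $T$. The projector $\pi_{C_0}\times\mathrm{id}\times\pi_{E_1}\times\dots\times\pi_{E_r}$ fixes $v\times\Xi$ and commutes with $\iota_*$. So we may assume that it fixes $\Gamma$.

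Then $[\Gamma]$ is a Hodge class in $H^1(C_0)\otimes H^{r-1}(D)\otimes V$. It defines a morphism $H^1(C_0)\otimes V\to H^{r-1}(D)(-1)$, which is zero by (4-1) and semisimplicity. Hence $\Gamma$ is homologically trivial. Its Abel--Jacobi invariant lies in the rational intermediate Jacobian of $H^1(C_0)\otimes H^{r-2}(D)\otimes V$. It follows that
\[\AJ(v\times\Xi)=\AJ(v)\otimes[\Xi]\]
comes from $H^1(C_0)\otimes N\otimes V$, where $N=\iota_*H^{r-2}(D)\subset H^r(T)$.

The class $[\Xi]$ defines a non-zero, hence injective, morphism $V\to H^r(T)$. Since $V^{r,0}\neq0$ and $N^{r,0}=0$, we have $[\Xi]\notin N\otimes V$. By semisimplicity there is a morphism of Hodge structures $\lambda:H^r(T)\otimes V\to\Q(-r)$ which kills $N\otimes V$ but not $[\Xi]$. Applying $\mathrm{id}\otimes\lambda$ gives $\AJ(v)=0$ in $J\otimes\Q$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th0-2}]
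Choose elements $D_{i1},\dots,D_{iu_i}\in\Pic^0(X_i)$ forming a basis of $U_i$. Suppose that a tensor $t\neq0$ lies in the kernel.

In case (2), restrict to a smooth complete intersection curve $C_0\subset X_0$ defined over $k$. The class $w$ keeps infinite order, because $\Pic^0(X_0)\to\Pic^0(C_0)$ has finite kernel. In case (1), choose any curve $C_0$ and any $w\in\Pic^0(C_0)$ of infinite order, both defined over $k$. In both cases
\begin{description}
\item[(4-2)] $w\times\sum t_{j_1\dots j_r}D_{1j_1}\times\dots\times D_{rj_r}=0$ in $CH^{r+1}(C_0\times\prod X_i)_\Q$.
\end{description}

The cycles and this rational equivalence are defined over a smooth finitely generated $k$-subalgebra of $\C$. Its spectrum dominates $\prod S_i$, since the $X_i$ lie over a $k$-generic point. Extending scalars to $\C$, we obtain data (2-1) in which $\sigma_{ij}$ spreads out $D_{ij}$. We also obtain a morphism $f:B\to J$ spreading out $w$. The relation (4-2) holds on the fiber over every $b\in B$. In case (1) the morphism $f$ is constant.

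Choose the $E_i$ as above, and choose $\Lambda$ by Proposition \ref{prop3}, using part (2) of that proposition if $f$ is not constant. For $b\in\Lambda$, the homomorphism $\varphi_{i,b}:\Pic^0(X_{i,b})\to E_i=\Pic^0(E_i)$ is induced, after tensoring with $\Q$, by a correspondence. Indeed, by Poincar\'e reducibility a multiple of it factors through the Jacobian of a complete intersection curve in $X_{i,b}$, and every homomorphism of Jacobians is induced by a correspondence. Applying the product of these correspondences to (4-2), we get
\begin{description}
\item[(4-3)] $f(b)\times t(p(b))=0$ in $CH_0(C_0\times Y)_\Q$ for all $b\in\Lambda$.
\end{description}
The set $p(\Lambda)$ is open in $T$, so it contains very general points. If $f$ is constant, its value is $w$, and (4-3) contradicts Lemma \ref{lem4-1}.

Suppose that $f$ is not constant. There are countably many non-zero abelian subvarieties of $J$; choose a point of infinite order on each. Take $a\in p(\Lambda)$ for which the conclusion of Lemma \ref{lem4-1} holds for all the chosen points. The subgroup
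\[K=\{v\in J\mid v\times t(a)=0\text{ in }CH_0(C_0\times Y)_\Q\}\]
is a countable union of Zariski closed subsets ([V1, Chapter 10]). By (4-3) it contains $f(p^{-1}(a))$, which is uncountable by Proposition \ref{prop3}(2). So $K$ contains an irreducible curve, and hence the non-zero abelian subvariety generated by the differences of its points. This contradicts the choice of $a$.
\end{proof}

\section{Case of curves}

We prove Theorem \ref{th0-1}. Very general means here that the moduli point of $(C_1,\dots,C_r)$ is $\overline\Q$-generic. For $g\geq2$ the universal curve with level $3$ structure satisfies (0-2), and $\ell=2g-3$ by the Torelli theorem.

Assume (b). If all $g_i\geq2$, then all $\ell_i\geq1$, and Theorem \ref{th0-2}(1) applies with $U_i=\Q z_i$. Otherwise exactly one curve, say $C_1$, is elliptic, and $g_i\geq3$ for $i\geq2$. Let $k$ be the algebraic closure of $\Q(j(C_1))$. Then $(C_2,\dots,C_r)$ is $k$-generic and $\ell_i\geq3$ for $i\geq 2$, so Theorem \ref{th0-2}(2) applies with $X_0=C_1$. This proves (a).

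The converse follows from the next lemma. For $g_2=1$ it is the familiar construction from a rational curve on the Kummer surface.

\begin{lemma}\label{lem5-1}
Let $C_1,C_2$ be very general with $g_1=1$ and $g_2\in\{1,2\}$. There are $z_i\in\Pic^0(C_i)$ of infinite order such that $z_1\times z_2$ is torsion.
\end{lemma}

\begin{proof}
Write $C_i$ as a double cover of $\bP^1$ with involution $\iota_i$ and branch set $R_i\supset\{0,1,\infty\}$. By generality $R_1\cap R_2=\{0,1,\infty\}$. Let $H$ be the normalization of $C_1\times_{\bP^1}C_2$; it is irreducible. Put $\iota=(\iota_1,\iota_2)$. The quotient $F=H/\iota$ is the double cover of $\bP^1$ branched on the symmetric difference of $R_1$ and $R_2$, so it has genus $g_2-1$. Choose $o\in H$ above $\infty$. It is fixed by $\iota$.

For $x\in H$, write $x_i$ for its image on $C_i$ and $\bar x$ for its image on $F$. Put $z_i=[x_i]-[o_i]$, so that $[\iota_ix_i]=[o_i]-z_i$. Suppose that $[\bar x]-[\bar o]$ is torsion on $F$. Then $[x]+[\iota x]=2[o]$ in $\Pic(H)_\Q$. Pushing forward to $C_1\times C_2$ gives
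\[([o_1]+z_1)\times([o_2]+z_2)+([o_1]-z_1)\times([o_2]-z_2)=2[o_1]\times[o_2],\]
so $z_1\times z_2$ is torsion.

It remains to choose $x$ so that $z_1$ and $z_2$ have infinite order. If $F$ is rational, any $x$ outside a countable set will do. Let $F$ be elliptic, so that $g_2=2$. Infinitely many $x$ have $[\bar x]-[\bar o]$ torsion. By Raynaud's theorem [R], a curve of geometric genus $\geq2$ in an abelian variety contains only finitely many torsion points. Applied to $C_2$, it shows that $z_2$ is torsion for only finitely many $x$. The map $H\to C_1\times F$ is birational onto its image and $H$ has genus $\geq2$. So only finitely many $x$ have both $z_1$ and $[\bar x]-[\bar o]$ torsion.
\end{proof}

\begin{remark}
The case $(g_1,g_2)=(1,2)$ shows that the strict inequality in Theorem \ref{th0-2}(2) cannot be replaced by a weak one.
\end{remark}

\section{Implication on zero-cycles with small support}

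\begin{corollary}\label{cor6}
Let $C_1,\dots,C_r$ be very general curves of genera $g_i\geq2$. Let $\Sigma_i\subset C_i$ be any non-empty finite sets, and let $L_i$ be the span of $\Sigma_i$ in $\Pic(C_i)_\Q$.
\begin{description}
\item[(1)] If $\#\Sigma_i\leq2g_i-2$ for all $i$, then $\bigotimes L_i\to CH_0(\prod C_i)_\Q$ is injective.
\item[(2)] If $\#\Sigma_i\leq g_i-1$ for all $i$, the points of $\prod\Sigma_i$ are linearly independent in $CH_0(\prod C_i)_\Q$.
\end{description}
\end{corollary}

\begin{proof}
Choose $o_i\in\Sigma_i$. Then $L_i=\Q[o_i]\oplus U_i$, where $U_i\subset\Pic^0(C_i)_\Q$ has dimension $\leq2g_i-3$. Thus $\bigotimes L_i$ is the direct sum of the spaces $\bigotimes_{i\in I}U_i$ for $I\subset\{1,\dots,r\}$. The products of the projectors $\pi_{C_i}$ and $1-\pi_{C_i}$ separate the images of these summands. Each summand injects, by projection to $\prod_{i\in I}C_i$ and Theorem \ref{th0-2}(1). This proves (1).

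For (2) it is enough to see that $n\leq g-1$ distinct points on a very general curve $C$ of genus $g$ are independent in $\Pic(C)_\Q$. A relation gives a map $C\to\bP^1$ with at most $n$ points over $\{0,\infty\}$. By the Hurwitz formula it has at most $2g-2+n$ other branch points. Up to scaling, such maps form countably many families of dimension at most $2g-3+n<3g-3$, so a very general curve has none.
\end{proof}

\begin{remark}\label{rem6}
For $r=2$ the whole map (0-1) is never injective. Take a smooth ample curve $H\subset C_1\times C_2$ of genus $h$, a point $o\in H$, and put $z_i(x)=[x_i]-[o_i]$ for $x\in H$. For very general points $x^{(0)},\dots,x^{(h)}\in H$, the tensor $\sum z_1(x^{(\nu)})\otimes z_2(x^{(\nu)})$ has rank $h+1$. By Riemann--Roch,
\[x^{(0)}+\dots+x^{(h)}\sim o+y^{(1)}+\dots+y^{(h)}\]
on $H$ for some points $y^{(\nu)}$. Push this relation forward and apply $\pi_{C_1}\times\pi_{C_2}$. Our tensor then has the same image under (0-1) as $\sum z_1(y^{(\nu)})\otimes z_2(y^{(\nu)})$, whose rank is at most $h$. It would be interesting to know the least rank of a non-zero tensor in the kernel.
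\end{remark}

\end{document}
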